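\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{recall}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Lst}{\mathrm{Lst}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}[1]{\llbracket #1\rrbracket}

\title{Torsors and the Lascar group}
\author{Claude}
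\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campion, Cousins and Ye that the Lascar group of a complete first-order theory $T$ is the fundamental group of its category of models. To every model we attach a torsor under the Lascar group. Freeness of the action gives injectivity of the comparison map, and transitivity gives surjectivity. The proof uses only the downward L\"owenheim--Skolem theorem and the definition of the fundamental groupoid of a category. It applies equally to accessible categories with a universal homogeneous object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\head{The Lascar group.}
Lascar \cite{Las82} attached to each complete first-order theory $T$ a Galois group, built from the automorphisms of a sufficiently rich model. Write $\Mod(T)$ for the category of models of $T$ and elementary embeddings, and fix a cardinal $\kappa>|T|$. A model is \emph{$\kappa$-small} if it has fewer than $\kappa$ elements.

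\begin{Def}\label{def:lascar}
For a model $\bbU$ of $T$, let $\Lst(\bbU)$ be the group generated by all $\alpha\in\Aut(\bbU)$ satisfying $\alpha a=a$ for some $a\colon A\to\bbU$ with $A$ $\kappa$-small. If $\alpha$ fixes $a$ then $\beta\alpha\beta\inv$ fixes $\beta a$, so this subgroup is normal. The \emph{Lascar group} based at $\bbU$ is
\[\Gal_L(T,\bbU)=\Aut(\bbU)/\Lst(\bbU).\]
\end{Def}

An automorphism of $\bbU$ is also a loop in $\Mod(T)$. The main theorem of Campion, Cousins and Ye says that this accounts for the whole fundamental group, and that the only relations are those of Definition \ref{def:lascar}.

\begin{thm*}[{\cite[Theorem 4.4]{CCY21}}]
If $\bbU$ is $\kappa$-universal and strongly $\kappa$-homogeneous, then regarding automorphisms as loops gives an isomorphism
\[\Gal_L(T,\bbU)\cong\pi_1(\Mod(T),\bbU).\]
\end{thm*}

\head{Earlier work.}
The obstacle to a direct proof is that a loop, or a homotopy between loops, may pass through models too large to embed in $\bbU$. The proof in \cite{CCY21} therefore has two stages. The first replaces $\Mod(T)$ by the subcategory $\Mod_\kappa(T)$ of $\kappa$-small models. It uses Quillen's Theorem A, the contractibility of filtered categories, and the comparison of topological with categorical fundamental groupoids. (A footnote there says that Theorem A could be avoided, but the argument is not given.) The second stage chooses a weak inverse to the resulting equivalence of groupoids, an embedding into $\bbU$ of each $\kappa$-small model, and an automorphism lifting each morphism between such models. From these choices it builds functors in both directions and computes both composites.

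This is the only proof we know of in the literature. A refinement for condensed groups, due to Damaj, Haine and Zhang, is announced in \cite{Hai26} and is still listed as forthcoming in \cite{MY26}. Like \cite{CCY21}, we treat the Lascar group as an abstract group.

\head{A shorter route.}
We keep the large models, and weaken the notion of an embedding into $\bbU$ until every model has one. Put $G=\Gal_L(T,\bbU)$. The embeddings of a $\kappa$-small model into $\bbU$, taken modulo $\Lst(\bbU)$, form a $G$-torsor. Every map of torsors is bijective, so the inverse limit of these torsors over the $\kappa$-small submodels of an arbitrary model $M$ is again a torsor $X(M)$. For the same reason, points of these torsors can be transported along any zigzag of embeddings. A loop $\gamma$ at $\bbU$ carries the tautological point $u\in X(\bbU)$ to $gu$ for a unique $g\in G$, and this $g$ is the unique preimage of $\gamma$.

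Thus there is no reduction to $\Mod_\kappa(T)$, no homotopy theory, and no system of choices to keep track of. The large models are dealt with by Fact \ref{fact:torsor}, whose proof takes a few lines.

The strategy is the classical one of computing a fundamental group from the monodromy of a covering; for categories, see \cite{GZ67} and \cite[\S1]{Qui73}. Armstrong's formula for the fundamental group of an orbit space \cite{Arm65} is an earlier result of the same shape: a group modulo the elements that have fixed points. That the class of an automorphism in $G$ is determined by its restriction to a $\kappa$-small model is standard \cite{Zie02}, and also underlies the lifts used in \cite{CCY21}; see Remark \ref{rmk:compare}.

\head{Overview.}
Sections \ref{sec:cat} and \ref{sec:mod} fix the categorical and model-theoretic vocabulary. Section \ref{sec:main} proves the theorem (Theorem \ref{thm:main}) and draws two consequences. Section \ref{sec:acc} proves the extension to accessible categories stated in \cite[Section 4]{CCY21}.

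\subsection{Conventions}
Embeddings are always elementary, and $|T|$ is the cardinality of the language plus $\aleph_0$. The composite of $f\colon M\to N$ and $f'\colon N\to P$ is $f'f$, in groupoids as elsewhere. As in \cite{CCY21}, models lie in a fixed universe, so that $\Mod(T)$ is a set in a larger one.

\section{Background in category theory}\label{sec:cat}

\begin{recall}[Fundamental groupoid]\label{rec:pi}
The \emph{fundamental groupoid} $\Pi_1(\calC)$ of a category $\calC$ is obtained by formally inverting all morphisms of $\calC$ \cite[Chapter I.1]{GZ67}. It has the same objects as $\calC$, and we write $f\mapsto\cl f$ for the canonical functor $\calC\to\Pi_1(\calC)$. By construction:
\begin{enumerate}
\item every morphism of $\Pi_1(\calC)$ is a composite of morphisms $\cl f$ and $\cl f\inv$;
\item a functor on $\calC$, covariant or contravariant, which sends all morphisms to isomorphisms factors uniquely through $\Pi_1(\calC)$.
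\end{enumerate}
The group $\pi_1(\calC,U)$ is the automorphism group of $U$ in $\Pi_1(\calC)$. It is canonically isomorphic to the fundamental group at $U$ of the classifying space $|\calC|$ \cite[\S1]{Qui73}. That isomorphism gives the topological reading of the theorem and plays no part in the proof.
\end{recall}

\begin{recall}[Torsor]
For a group $G$, a \emph{$G$-torsor} is a nonempty set with a free and transitive left action of $G$.
\end{recall}

\begin{fact}\label{fact:torsor}
Let $G$ be a group.
\begin{enumerate}
\item Every equivariant map between $G$-torsors is bijective.
\item The inverse limit of a system $(E_i)_{i\in I}$ of $G$-torsors and equivariant maps, indexed by a nonempty directed preorder, is a $G$-torsor.
\end{enumerate}
\end{fact}
\begin{proof}
(1) A point of the source and its image identify both torsors with $G$, and the map with the identity.

(2) Fix $i\in I$. The indices $j\geq i$ are cofinal, so the limit may be computed over them. By (1), a point of $E_i$ has exactly one preimage in each such $E_j$, and by uniqueness these preimages are compatible. So the projection from the limit to $E_i$ is an equivariant bijection.
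\end{proof}

\section{Background in model theory}\label{sec:mod}

In this section and the next, $T$ is a complete theory and $\kappa>|T|$ is a cardinal, not necessarily regular. The letters $A,B$ always denote $\kappa$-small models of $T$, while $M,N$ denote arbitrary ones.

\begin{Def}
A model $\bbU$ is \emph{$\kappa$-universal} if $\Hom(A,\bbU)$ is nonempty for every $A$. It is \emph{strongly $\kappa$-homogeneous} if for every $A$ and all $e,e'\colon A\to\bbU$ there is $\alpha\in\Aut(\bbU)$ with $\alpha e=e'$.
\end{Def}

Let $I(M)$ be the set of all embeddings $a\colon A\to M$ with $\kappa$-small domain. Preorder it by setting $a\leq b$ when $a=bh$ for some embedding $h$. Such an $h$ is unique, since $b$ is injective.

\begin{fact}\label{fact:LS}
The preorder $I(M)$ is nonempty and directed.
\end{fact}
\begin{proof}
By downward L\"owenheim--Skolem, every subset of $M$ of cardinality less than $\kappa$ lies in a $\kappa$-small elementary submodel. Apply this to the empty set, and to the union of the images of two members of $I(M)$.
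\end{proof}

\section{The Lascar group as a monodromy group}\label{sec:main}

Fix a $\kappa$-universal, strongly $\kappa$-homogeneous model $\bbU$. Put $L=\Lst(\bbU)$ and $G=\Gal_L(T,\bbU)$, and let
\[E(A)=L\backslash\Hom(A,\bbU)\]
be the set of $L$-orbits of embeddings of $A$ into $\bbU$. Square brackets denote classes modulo $L$. Since $L$ is normal, $G$ acts on $E(A)$ by $[\alpha][e]=[\alpha e]$. Each $h\colon B\to A$ gives an equivariant restriction map $E(A)\to E(B)$, written $[e]h=[eh]$.

\begin{Def}\label{def:local}
A \emph{local embedding} of $M$ is a function $x$ assigning to each $a\colon A\to M$ in $I(M)$ a class $x(a)\in E(A)$, such that $x(ah)=x(a)h$ for all $h\colon B\to A$. Let $X(M)$ be the set of local embeddings of $M$. For $x\in X(M)$, $g\in G$ and $f\colon N\to M$, define $gx\in X(M)$ and $xf\in X(N)$ by
\[(gx)(a)=g\,x(a),\qquad (xf)(a)=x(fa).\]
This makes $X$ a contravariant functor from $\Mod(T)$ to $G$-sets. The \emph{tautological} local embedding $u\in X(\bbU)$ is given by $u(a)=[a]$.
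\end{Def}

\begin{lem}\label{lem:torsor}
Every $E(A)$ and every $X(M)$ is a $G$-torsor.
\end{lem}
\begin{proof}
The $G$-set $E(A)$ is nonempty by universality and transitive by homogeneity. If $[\alpha e]=[e]$, then $\sigma\alpha e=e$ for some $\sigma\in L$, so $\sigma\alpha\in L$ and $[\alpha]=1$. Hence the action is free. By definition $X(M)$ is the inverse limit of these torsors over $I(M)$, so Facts \ref{fact:LS} and \ref{fact:torsor}(2) apply.
\end{proof}

\begin{thm}\label{thm:main}
The rule $[\alpha]\mapsto\cl\alpha$ defines an isomorphism
\[\phi\colon\Gal_L(T,\bbU)\to\pi_1(\Mod(T),\bbU).\]
\end{thm}
\begin{proof}
As in \cite{CCY21}, if $\alpha a=a$ then cancelling $\cl a$ gives $\cl\alpha=1$. So $\cl\sigma=1$ for all $\sigma\in L$. Hence $\phi$ is a well-defined homomorphism, and we may write $\cl\xi=\cl e$ for a class $\xi=[e]\in E(A)$.

\head{Transport along paths.}
Each map $x\mapsto xf$ is an equivariant map of torsors, hence a bijection. So $X$ factors through $\Pi_1(\Mod(T))$, and $x\gamma\in X(N)$ is defined for every $x\in X(M)$ and every $\gamma\colon N\to M$ in this groupoid. For $\alpha\in\Aut(\bbU)$ we have $(u\alpha)(a)=[\alpha a]=[\alpha]\,u(a)$. That is,
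\begin{equation}\label{eq:one}
u\,\phi(g)=gu\qquad\text{for all }g\in G.
\end{equation}

\head{Recovering the path.}
For $x\in X(M)$, take any $a\in I(M)$ and put
\[p(x)=\cl{x(a)}\,\cl a\inv\colon M\to\bbU.\]
This expression is unchanged when $a$ is replaced by $ah$. As $I(M)$ is directed, it does not depend on $a$. Clearly $p(u)=1$. For $f\colon N\to M$ and $b\in I(N)$,
\[p(xf)=\cl{x(fb)}\,\cl b\inv=\cl{x(fb)}\,\cl{fb}\inv\cl f=p(x)\cl f.\]
The morphisms $\gamma$ such that $p(x\gamma)=p(x)\gamma$ for all $x$ are closed under composition, and under inversion (substitute $x\gamma\inv$ for $x$). So they exhaust $\Pi_1(\Mod(T))$. In particular,
\begin{equation}\label{eq:two}
p(u\gamma)=\gamma\qquad\text{for all }\gamma\in\pi_1(\Mod(T),\bbU).
\end{equation}

\head{Conclusion.}
For $\gamma\in\pi_1(\Mod(T),\bbU)$ and $g\in G$, equations \eqref{eq:two} and \eqref{eq:one} give
\[\phi(g)=\gamma\iff u\,\phi(g)=u\gamma\iff gu=u\gamma.\]
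Since $X(\bbU)$ is a torsor, the last equation has exactly one solution $g$.
\end{proof}

The known invariance of the Lascar group follows, as it does in \cite{CCY21}.

\begin{cor}[cf.\ \cite{Las82,CP05}]
Up to isomorphism, $\Gal_L(T,\bbU)$ depends neither on $\kappa>|T|$ nor on the $\kappa$-universal, strongly $\kappa$-homogeneous model $\bbU$.
\end{cor}
\begin{proof}
Every model $M$ is isomorphic to $\bbU$ in $\Pi_1(\Mod(T))$, by $p(x)$ for any $x\in X(M)$. So the groups $\pi_1(\Mod(T),M)$ are all isomorphic, and their definition does not involve $\kappa$.
\end{proof}

The construction also describes paths that are not loops.

\begin{cor}\label{cor:paths}
The map $p$ is a bijection from $X(M)$ to the set of morphisms $M\to\bbU$ in $\Pi_1(\Mod(T))$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the target is a $G$-torsor via $\phi$. Since $p(gx)=\phi(g)p(x)$, Fact \ref{fact:torsor}(1) applies.
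\end{proof}

\begin{rmk}\label{rmk:compare}
Set-valued functors that invert all morphisms correspond to covering spaces \cite[\S1, Proposition 1]{Qui73}. In these terms, Corollary \ref{cor:paths} says that $X$ is the universal cover of $|\Mod(T)|$. If one chooses an embedding $i_A\colon A\to\bbU$ for every $A$, then each $h\colon A\to B$ determines an element $\Psi(h)\in G$ by $[i_B]h=\Psi(h)[i_A]$. This is the functor on $\Mod_\kappa(T)$ that \cite{CCY21} constructs from compatible lifts.
\end{rmk}

\section{Accessible categories}\label{sec:acc}

Let $\calC$ be a category, $\calC_0$ a full subcategory, and $\bbU$ an object of $\calC$. Following \cite[Definition 1.1]{CCY21}, define $\Gal_L(\calC,\calC_0,\bbU)$ as in Definition \ref{def:lascar}, with the objects of $\calC_0$ in the role of $\kappa$-small models. Recall that a category is \emph{filtered} if it is nonempty, any two objects map to a common object, and any two parallel morphisms $h,h'$ satisfy $kh=kh'$ for some $k$.

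\begin{thm}\label{thm:general}
Suppose that
\begin{enumerate}
\item for every $M\in\calC$, the slice category $\calC_0\downarrow M$ is filtered;
\item for every $A\in\calC_0$, the set $\Hom(A,\bbU)$ is nonempty and $\Aut(\bbU)$ acts transitively on it.
\end{enumerate}
Then $[\alpha]\mapsto\cl\alpha$ is an isomorphism $\Gal_L(\calC,\calC_0,\bbU)\to\pi_1(\calC,\bbU)$.
\end{thm}
\begin{proof}
Define $I(M)$, $E(A)$ and $X(M)$ as before. Hypothesis (1) gives Fact \ref{fact:LS}, and hypothesis (2) makes each $E(A)$ a torsor, as in Lemma \ref{lem:torsor}.

The one new point is that a relation $a\leq b$ in $I(M)$ may have several witnesses, say $a=bh=bh'$ with $h,h'\colon A\to B$. By (1) there is $k\colon B\to C$ in $\calC_0$ with $kh=kh'$. Restriction along $k$ is a map of torsors, so every $\xi\in E(B)$ has the form $\eta k$. Then $\xi h=\eta kh=\eta kh'=\xi h'$. Thus all witnesses induce the same map $E(B)\to E(A)$, and $X(M)$ is again an inverse limit of torsors over the directed preorder $I(M)$. The proof of Theorem \ref{thm:main} now applies word for word.
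\end{proof}

If $\calC$ is $\kappa$-accessible and $\calC_0$ consists of its $\kappa$-presentable objects, then each $\calC_0\downarrow M$ is $\kappa$-filtered \cite[Proposition 2.8]{AR94}, so (1) holds. Hypothesis (2) says exactly that $\bbU$ is $\kappa$-universal and strongly $\kappa$-homogeneous. Hence Theorem \ref{thm:general} contains the accessible version of the theorem.

\end{document}
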